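\documentclass[aps,twocolumn,prl]{revtex4}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{An Optimization Algorithm for Lattice Heteropolymers\\
Guaranteed to Reach Three Sevenths of the Ground State Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A polynomial-time algorithm is given for finding low energy states of the HP
model on the simple cubic lattice. For every sequence it is proved to reach at
least $3/7\approx 0.4286$ of the ground state energy, up to a correction of
lower order. The best guarantees known before were $3/8$ (Hart and Istrail,
1995) and $0.37501$ (Newman and Ruhl, 2004). The algorithm lays randomly aligned
pieces of the chain into a two-layer sheet, where they adapt to their
neighbors by corner flips. The result is asymptotic and does not lower the
energies of the short benchmark chains.
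\end{abstract}
\maketitle

Finding the ground state of a lattice protein is a standard test for methods of
combinatorial optimization. In the HP model \cite{dill} a chain of $N$
hydrophobic (H) and polar (P) monomers forms a self-avoiding walk, here on the
simple cubic lattice. Two H monomers on neighboring sites form a {\it contact}
unless they are consecutive in the chain, and the energy $E$ is minus the number
of contacts. Minimizing $E$ is NP-hard \cite{bl98}.

Stochastic searches do very well on chains of about a hundred monomers. With an
improved version of the growth algorithm PERM \cite{g97}, Hsu, Mehra, Nadler,
and Grassberger \cite{hmng} reached $E=-54$, $-71$, and $-80$ in blind searches
on benchmark chains with $N=103$, $124$, and $136$. Fragment regrowth
\cite{zkl07} and Wang-Landau sampling \cite{wl12} have since brought these
values down to $-58$, $-75$, and $-83$. There are also exact methods based on
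hydrophobic cores \cite{yd95,bw06}. None of these algorithms comes with a bound
on the energy it reaches in polynomial time on an arbitrary sequence, and
Ref.~\cite{hmng} itself describes a chain on which growth fails.

Such bounds were first obtained by Hart and Istrail \cite{hi96} (see
\cite{il09} for a review). Let $m$ be the number of H monomers with odd index or
the number with even index, whichever is smaller. A contact always joins an odd
to an even monomer. An inner monomer has at most four contacts and an end
monomer at most five, so that
\be
   |E_{\rm min}|\le 4m+2 .                                   \label{upper}
\ee
Hart and Istrail obtained $\frac32m-O(\sqrt m)$ contacts, i.e., an asymptotic
ratio of $3/8$. They build a two-layer core from the odd H's of one part of the
chain and the even H's of the other, and push all remaining monomers out into
loops. Newman \cite{n02} reached the ratio $1/3$ on the square lattice. On the
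cubic lattice Newman and Ruhl \cite{nr04} used diagonal folds. These do better
on sequences in which the parity of successive H's rarely changes, and lead to
the ratio $0.37501$ in general. To our knowledge this has remained the best
guarantee.

In this letter we raise it to $3/7$.

{\bf Theorem.} {\it There is a deterministic polynomial-time algorithm which
folds every HP sequence on the simple cubic lattice with}
\be
   -E\;\ge\;\tfrac{12}{7}\,m-O(m^{4/5}) .                    \label{main}
\ee
{\it A randomized version runs in time $O(N)$ and satisfies Eq.~(\ref{main}) in
expectation.}

All implied constants are independent of the sequence. By Eq.~(\ref{upper}), the
theorem gives $|E|\ge\frac37|E_{\rm min}|-O(|E_{\rm min}|^{4/5})$. We may assume
throughout that $m$ is large.

The bound (\ref{upper}) and the two-layer core with protruding loops are taken
from \cite{hi96}, and diagonal folds from \cite{n02,nr04}. The main change is
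that we do not select H's of one parity from each part of the chain. We keep
both parities and align the parts at random, so that neighboring parts are
almost independent whatever the sequence. A part which runs along a lattice
diagonal can flip its corners without using up any monomers. We use these flips
to turn H's toward each other. The construction has four steps: contracting the
chain, cutting it into strands, shaping the strands, and joining them.

First we {\it mark} $m$ odd and $m$ even H's. Only contacts between marked
monomers will be counted. The index difference $g$ between successive marks is
called a {\it gap}, and is shortened to a length $g'\le g$ of the same parity as
follows. A gap $g=1$ is kept. An even gap gets $g'=2$. The odd gaps with
$g\ge3$ are, in their order along the chain, alternately {\it closed} ($g'=1$)
and {\it open} ($g'=3$), the first one being closed. Writing 1 for a mark and 0
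for any other remaining monomer, we get a word $w_0\ldots w_{n-1}$ which begins
and ends with 1. It has $m$ ones at even and $m$ ones at odd positions.

The $g-g'$ monomers removed from a gap form a {\it loop}, which we attach to one
bond of $w$ inside that gap. A closed gap uses its only bond, and an open gap
its middle bond. An even gap uses its second bond if the last preceding odd gap
with $g\ge3$ is closed, and its first bond otherwise. No two of these bonds
share a letter. Indeed, a mark is touched by the loop of the gap before it only
if the most recent odd gap with $g\ge3$ is closed. In that case the gap after
the mark is of length 1 with no loop, or open, or even with the loop on its
second bond.

Let $\rho n=2m$ be the number of ones in $w$, and let $\sigma n$ and $\nu n$ be
the numbers of adjacent pairs 11 and 00. These count the gaps with $g'=1$ and
$g'=3$, respectively. Summing $g'$ over all $2m-1$ gaps gives
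$n=4m-1-\sigma n+\nu n$. Since there are at least as many closed gaps as open
ones, $\sigma\ge\nu$. Hence
\be
   \tfrac12<\rho\le1,\qquad \sigma\le2\rho-1+\nu .            \label{rel}
\ee
Now choose $p$ uniformly among the positions of a prescribed parity. Every
adjacent pair contains exactly one position of that parity. Therefore, for
either parity and up to terms $O(1/n)$,
\be
\begin{split}
  &\langle w_{p-1}\rangle=\langle w_p\rangle=\langle w_{p+1}\rangle=\rho,\\
  &\langle w_p(w_{p-1}+w_{p+1})\rangle=2\sigma,\\
  &{\rm Prob}(w_{p-1}w_pw_{p+1}=010)\ge\rho-2\sigma,\\
  &{\rm Prob}(w_{p-1}w_pw_{p+1}=101)=1-\rho-2\nu .
\end{split}                                                  \label{stat}
\ee
Nothing else about the sequence will be used.

Next we cut $w$ into strands. Let $q$ be the largest even integer not exceeding
$n^{1/5}$, and put
\be
   K=2q^2,\quad T=2\Big\lfloor\frac{n}{4q(q+1)}\Big\rfloor,\quad L=T-8K .
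\ee
Both $T$ and $L$ are even and of order $q^3$. Starting at position 0, we cut off
$q$ consecutive blocks of $(2q+2)T$ letters. Each block gets an independent
offset $\omega$, uniform in $\{0,2,\ldots,2T-2\}$. A block which starts at $p_*$
supplies $2q$ strands, with base points $p_r=p_*+\omega+rT$,
$r=0,\ldots,2q-1$. The $K$ strands are assigned by a uniformly random bijection
to $K$ {\it lanes}, half of which lie in the plane $z=0$ and half in $z=1$.

In these planes we use the diagonal coordinates $u=x-y$ and $v=x+y$. Sites have
$u\equiv v \pmod 2$, and the neighbors of $(u,v)$ within its plane are
$(u\pm1,v\pm1)$. A strand has one letter at each $u=0,\ldots,L$. If it lies in
plane $z$, this is the letter at position
\be
   p=\begin{cases} p_r+z+u & (r\ \hbox{even}),\\
                   p_r+z+L-u & (r\ \hbox{odd}).\end{cases}    \label{pos}
\ee
In both cases $p\equiv u+z\equiv x+y+z\pmod 2$, so that the parity of a monomer
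agrees with that of its site in the same way for all strands. Each strand lies
inside its block, and successive strands are at least $8K-1$ bonds apart along
the chain. Together the strands contain $K(L+1)=n-O(n/q)$ letters.

The purpose of this randomization is the following property. {\it Fix $u$ with
$0<u<L$, and at most eight lanes. Up to an error $O(1/q)$ in total variation,
the positions $p$ found in these lanes at $u$ are independent, and each is
uniform among the positions of parity $u+z$.}

To see this, draw the strands for these lanes with replacement, which makes an
error $O(1/K)$. Two of the draws fall into the same block with probability
$O(1/q)$. If they do not, all offsets involved are independent. We may thus give
each lane its own independent block, number $r$, and offset. For a given block
and a given parity of $r$, the sum $\omega+rT$ is uniform on $qT$ consecutive
even numbers. By Eq.~(\ref{pos}), $p$ is then uniform on the positions of parity
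$u+z$ in an interval of length $2qT$ inside the block. These intervals cover all
but a fraction $O(1/q)$ of $w$, which proves the property. The same argument
applies jointly with the reading directions, and Eq.~(\ref{stat}) holds for
both directions. Averages involving the letters at $u-1$, $u$, $u+1$ in up to
eight lanes can therefore be computed from Eq.~(\ref{stat}), treating the lanes
as independent.

We come to the shape of the strands. The lanes of each plane are grouped into
pairs $(A_j,B_j)$, $j=0,\ldots,K/4-1$. For pair $j$, we call $u$ {\it free} if
$u\equiv j\pmod2$, and {\it fixed} otherwise. Let $a_u$ and $b_u$ be the letters
of $A_j$ and $B_j$. Two rules are applied in each plane separately.

{\it Rule 1.} At fixed $u$, the two strands are at $v=5j+1$ and $5j+3$. At free
$u$ they both go {\it up}, to $5j+2$ and $5j+4$, or both go {\it down}, to $5j$
and $5j+2$. They go down if $(a_u,b_u)=(0,1)$, and also if $(a_u,b_u)=(1,1)$ and
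$j$ is odd. In all other cases they go up. Thus the middle site $v=5j+2$ is
taken by a mark whenever one is available.

{\it Rule 2.} Let $u$ be fixed for pair $j$, with $0<u<L$. Suppose that at
$u-1,u,u+1$ both strands of pair $j$ read 010, while both strands of pair $j+1$
read 101. Then the mark of $B_j$ at $u$ is moved from $v=5j+3$ to $5j+5$.

Rule 1 gives disjoint lattice paths, and Rule 2 preserves this. When it applies,
pair $j$ has letters $(0,0)$ at $u\pm1$. So $B_j$ is at $5j+4$ there, next to the
new site. Pair $j+1$ has letters $(0,0)$ at $u$, which is free for this pair. So
it goes up and leaves the new site empty.

A loop of $2h$ monomers is now put back as a straight hairpin of height $h$ over
its bond. It points toward $z<0$ from the plane $z=0$, and toward $z>1$ from the
plane $z=1$. Hairpins cannot collide, since their bonds have no site in common.

It remains to join the strands with the unused monomers between them. Along the
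chain the strands alternate in direction, so the two ends to be joined are
either both at $u=0$ or both at $u=L$. We describe the first case; the second
follows by the reflection $u\to L-u$. The ends at $u=0$ are distinct sites
$(y,y,z)$ with $0\le y<5K/8$ and $z\in\{0,1\}$. The rays leaving them in the
direction $-x$ are disjoint and lie in the empty region $u<0$.

The $k$-th connection, $1\le k\le K/2$, follows its two rays to the plane
$x=-k-1$. In this plane it steps from $z=0$ to $z=-1$, or from $z=1$ to $z=2$, at
each of the two rays. It then joins the two points by moving along $y$. If they
are on different sides of the sheet, it changes sides along the line $y=-1$.
This path avoids all other rays and all other connections, and it has at most
$\frac72K+9\le8K-1$ bonds. Enough monomers are therefore available. The surplus
is even by the parity remark after Eq.~(\ref{pos}). It is placed in a hairpin
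pointing away from the sheet, on a bond of the path in the $y$ direction. The
two tails of the chain run straight along their own rays. This completes a
self-avoiding conformation of the entire chain.

We now count the contacts. Divide the sheet into cells, each consisting of two
successive values of $u$, an even pair $j$ with the following odd pair, and both
planes. A cell holds 16 letters. Discarding those at the boundary, we have
$[1-O(1/q)]\,m/(8\rho)$ cells. Each term counted in (a)--(d) depends on three
successive letters in at most eight lanes. We compute its mean as explained
above, and suppress the errors $O(1/q)$.

{\bf (a)} Consider first contacts within a pair. At free $u$, the monomer on the
middle site is adjacent to the monomers of the other strand at $u\pm1$. If it is
a mark, Rule 2 has moved neither of them. For even $j$ the number of contacts is
thus
\[
   a_u(b_{u-1}+b_{u+1})+b_u(1-a_u)(a_{u-1}+a_{u+1}),
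\]
with mean $2\rho^2+\rho(2\rho-2\sigma)$. For odd $j$ the roles of $a$ and $b$ are
exchanged. The four pairs of a cell give $16\rho^2-8\rho\sigma$.

{\bf (b)} Let $j$ be even. If pair $j$ has letters $(1,1)$ at a free $u$, there is
a mark at $(u,5j+4)$. If pair $j+1$ has letters $(1,1)$ at $u+1$, there is a mark
at $(u+1,5j+5)$, and likewise for $u-1$. Each of these two contacts has
probability $\rho^4$. The two planes give $4\rho^4$ per cell.

{\bf (c)} A mark moved by Rule 2 touches the two marks of $A_{j+1}$ at
$(u\pm1,5j+6)$. Let $\gamma_z$ be the probability that the rule applies at a
given place in plane $z$. It depends only on the parity of $j+z$, so the mean
$\gamma=(\gamma_0+\gamma_1)/2$ is the same for even and odd $j$. These contacts
give $8\gamma$ per cell. By Eqs.~(\ref{rel}) and (\ref{stat}),
\be
   \gamma\ge(2-3\rho-2\nu)_+^2\,(1-\rho-2\nu)_+^2,            \label{gam}
\ee
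where $s_+=\max(s,0)$.

{\bf (d)} Next come the contacts between the planes. A cell has one site per
plane for each of ten values of $v$. The probabilities that these sites hold
marks follow directly from the two rules, and are listed in
Table~\ref{table1}. The two planes use different lanes, so their probabilities
multiply. We drop the nonnegative terms $\gamma_0\gamma_1$ and sum over $v$. This
gives at least
\begin{align*}
  &2\,[\,\rho^2+(2\rho-\rho^2)^2+\rho^2-2\rho\gamma\,]
     +2\rho^4+2\rho^2\gamma\\
  &\qquad=12\rho^2-8\rho^3+4\rho^4-(4\rho-2\rho^2)\gamma
\end{align*}
contacts per cell.

\begin{table}
\caption{Probability that a site of plane $z$ holds a mark. In the first column
of probabilities, $\gamma_z$ refers to marks moved in from pair $j-1$. In the
fourth it refers to marks moved out of pair $j$.}
\label{table1}
\begin{ruledtabular}
\begin{tabular}{lccccc}
 $v-5j$ & 0 & 1 & 2 & 3 & 4\\
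 \hline
 $j$ even & $\gamma_z$ & $\rho$ & $2\rho-\rho^2$ & $\rho-\gamma_z$ & $\rho^2$\\
 $j$ odd & $\rho^2+\gamma_z$ & $\rho$ & $2\rho-\rho^2$ & $\rho-\gamma_z$ & 0\\
\end{tabular}
\end{ruledtabular}
\end{table}

{\bf (e)} The contacts in (a)--(d) are all different. They join different
strands, so none of them is a bond of the chain. In addition, the two marks of a
closed gap inside a strand are lattice neighbors which are not consecutive in
the chain. There are at least $\nu n=2\nu m/\rho$ closed gaps. For every outcome
of the random choices, all but $O(n/q)$ of them lie inside strands, and each of
these gives one more contact.

{\bf (f)} The sum of (a)--(d) is at least
\[
   28\rho^2-8\rho^3+8\rho^4-8\rho\sigma+(8-4\rho+2\rho^2)\gamma
\]
per cell. We multiply by the number of cells, add (e), and eliminate $\sigma$ by
Eq.~(\ref{rel}). Since $n/q=O(m^{4/5})$, we obtain
$\langle-E\rangle\ge cm-O(m^{4/5})$ with
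\be
   c=1+\tfrac32\rho-\rho^2+\rho^3+\kappa\gamma
       +\Big(\frac2\rho-1\Big)\nu,                            \label{c}
\ee
where $\kappa=1/\rho-1/2+\rho/4>0$. It remains to show that $c\ge12/7$.

Put $\rho=\frac12+t$, so that $t>0$. The first four terms of Eq.~(\ref{c}) equal
$\frac{13}8+\frac54t+\frac12t^2+t^3$, and the last two are nonnegative. As
$\frac{13}8+\frac5{56}=\frac{12}7$, this settles the case $t\ge1/14$.

Let now $t<1/14$. The two bases in Eq.~(\ref{gam}) are at most $1/2$, so the
right hand side has slope at least $-1$ as a function of $\nu\ge0$. Hence
\[
   \gamma\ge\tfrac1{16}(1-6t)^2(1-2t)^2-\nu .
\]
The function $\kappa(\rho)$ is decreasing and convex, with value $13/8$ and slope
$-15/4$ at $\rho=1/2$. Thus $\frac{13}8(1-2.4\,t)\le\kappa\le\frac{13}8$. Since
$2/\rho-1>5/2>\kappa$, the terms in $\nu$ have a nonnegative sum and can be
dropped. With $(1-2t)^2(1-2.4\,t)\ge1-6.4\,t>0$ we find
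\[
   c\ge\tfrac{13}8+\tfrac54t+\tfrac{13}{128}(1-6.4\,t)^3 .
\]
For $s\ge0$ the curve $s^3$ lies above its tangent at $s=0.8$, i.e.,
$s^3\ge1.92\,s-1.024$. This gives
\[
   c\ge1.625+1.25\,t+0.091-1.248\,t\ge1.716>\tfrac{12}7 .
\]
All steps of the construction take time $O(N)$, so the randomized part of the
theorem is proved.

The randomness can be removed by the method of conditional expectations
\cite{as}. The number of contacts counted in (a)--(d) is a sum of $O(n)$ terms.
Each term depends only on the strands in at most eight lanes and on the offsets
of their blocks. Its exact mean, given any partial choice of offsets and lane
assignments, is found by enumerating at most $(KT)^8$ cases. We fix first the
offsets and then the lane assignments, one at a time, always in such a way that
the conditional mean of the sum does not decrease. This takes polynomial time,
and the final count is at least the original mean. The bound in (e) holds for
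every outcome, and Eq.~(\ref{main}) follows.

In summary, we have raised the worst case guarantee for the three-dimensional HP
model from $0.37501$ to $3/7$. Random alignment reduces an arbitrary sequence to
a few local densities, and two simple flip rules then gain a fixed fraction of
additional contacts for all values of these densities.

The result has clear limitations. It is a proof about long chains, and no
simulations are reported. Our correction term is larger than that of
Ref.~\cite{hi96}, and is negligible only for chains far longer than the usual
benchmarks. For those, the methods of Refs.~\cite{hmng,zkl07,wl12} remain the
ones to use. Unlike PERM, the construction gives no thermodynamic information.
It also needs the third dimension for its loops, and so says nothing about the
square lattice. Finally, we have no reason to think that $3/7$ is optimal. The
independence argument works for any fixed number of lanes, so rules which look
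at more neighbors can be analyzed in the same way. Whether they can reach the
ratio $1/2$ is left open.

\end{document}
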